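\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Gap}{Gap}
\title{McShane-type identities for closed surfaces with large cone-angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We extend Huang's identity for a closed hyperbolic surface with a marked point to any number of cone points of any angles. We then show that below $2\pi$ there is an identity in cuff lengths alone: the Tan--Wong--Zhang identity, known for cone-angles at most $\pi$, holds in every genus for every cone-angle less than $2\pi$, with lengths read from the holonomy. This range is sharp.
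\end{abstract}

\section*{Introduction}

McShane's identity \cite{mcshane} says that on a hyperbolic surface with one cusp,
\[
\sum_P\frac{1}{1+\exp\frac{\ell\alpha+\ell\beta}{2}}=\frac12,
\]
where $P$ runs over the embedded pairs of pants containing the cusp, and $\ell\alpha,\ell\beta$ are the lengths of the cuffs of $P$. Mirzakhani \cite{mirzakhani} replaced the cusp by a geodesic boundary and derived her volume recursion. Tan, Wong and Zhang \cite{twz} replaced it by a cone point of angle $\theta\leq\pi$, and found that
\begin{equation}\label{twz}
\sum_P 2\arctan\left(\frac{\sin\frac\theta2}{\cos\frac\theta2+\exp\frac{\ell\alpha+\ell\beta}{2}}\right)=\frac\theta2 .
\end{equation}

When $\theta>\pi$, a curve can snag on the cone point as it is pulled tight, and geodesic pairs of pants need not exist. Tan, Wong and Zhang reach $\theta<2\pi$ only on the torus. The bound $\pi$ is still in force in recent work on volume recursions \cite{jiangliu} and on holonomies of cone surfaces \cite{nair}.

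Huang \cite{huang} treated the angle $2\pi$, that is, a closed surface with a marked point. He sorted the rays from this point by their first self-intersection and wrote $2\pi$ as a sum over immersed half-pants. His summand is given by four formulas, which involve two lengths and up to three parameters describing how the half-pants overlaps itself. He also remarks that the identity persists for $\theta\geq2\pi$. For $\pi<\theta<2\pi$ we know of no earlier identity in genus two or more.

We prove two results. Theorem~\ref{allangles} removes every restriction on the cone points from Huang's identity. It has the form $\sum_H\Gap(H)=\theta$, with a purely topological index set. This is the easier result, and its summands still depend on where shortest paths are broken.

Our main result, Theorem~\ref{main}, shows that below $2\pi$ no such data are needed:
\begin{quote}
\emph{The identity \eqref{twz} holds in every genus for every $\theta<2\pi$, where $\ell$ denotes the translation length of the holonomy.}
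\end{quote}
The sum includes all topological pairs of pants, whether or not they have geodesic representatives. Further cone points of smaller angle are allowed, provided no two angles add up to more than $2\pi$. Neither bound can be raised. Up to its boundary, this is the range in which Anagnostou and Norbury \cite{an} showed, by algebro-geometric means, that Mirzakhani's polynomials give Weil--Petersson volumes. Letting $\theta\to2\pi$ gives a limit formula for closed surfaces (Corollary~\ref{limit}).

Lassos and half-pants are taken from \cite{huang}, and the combinatorics of gaps from \cite{mcshane}. We also use the counting argument of Birman and Series \cite{bs}, Hatcher's surgery on arcs \cite{hatcher}, and Bowditch's idea \cite{bowditch} of bounding what the gaps miss by a tail of the series itself.

\section{Birman--Series theorem for rays}

Throughout, $S$ is a closed oriented hyperbolic surface with a finite set $C$ of cone points, and $p\in C$ has angle $\theta$. Until Section~\ref{lengthsec} the angles are arbitrary positive numbers, $2\pi$ included. A direction at $p$ is \emph{generic} if its geodesic ray never meets $C$ again. All but countably many directions are generic. We need the following version for rays of the sparsity theorems in \cite{bs,huang}.

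\begin{thm}\label{sparse}
The generic directions whose rays are simple form a set of Hausdorff dimension $0$.
\end{thm}

\subsection{Notation and proof}

Fix a geodesic triangulation of $S$ with vertex set $C$, for instance by refining the Delaunay decomposition. Isotopies of curves and arcs take place in $S-C$. A curve is \emph{peripheral} if it encircles a single point of $C$; non-peripheral curves are understood to be essential. The letters $K,\kappa$ denote positive constants which may change from line to line.

\begin{proof}[Proof of Theorem~\ref{sparse}]
A geodesic segment in a small cone neighborhood sweeps an angle less than $\pi$, so it crosses boundedly many edges. Away from $C$, successive crossings are a definite distance apart. Hence $n$ crossings require length at least $\kappa n-K$. Rays which cross the same first $n$ edges develop to rays in $\Hy$ which hit one segment of bounded length at this distance or more. Their directions therefore lie in an interval of length $Ke^{-\kappa n}$.

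If the ray is simple, its first $n$ crossings are determined by the starting corner, the number of segments cutting off each corner, and the position of the last crossing. There are polynomially many possibilities. So our set is covered by polynomially many intervals of length $Ke^{-\kappa n}$.
\end{proof}

\section{Cone Surface Identity}

We describe half-pants on an auxiliary cusped surface, and then measure their gaps on $S$.

\subsection{The combinatorics of half-pants}

Let $Y=\Hy/G$ be a complete finite-area hyperbolic structure on $S-C$. Place the cusp $p$ at $\infty$ in the upper half-plane, with stabilizer generated by $c(z)=z+1$. Let $\cA\subset\R$ be the set of feet of the vertical geodesics which project to simple arcs from $p$ to $p$.

For $x\in\cA$, the reversed arc has one foot $\bar x$ in $(x-1,x)$. Let $l_x\in G$ send $\bar x\mapsto\infty\mapsto x$, and put $r_x=l_xc^{-1}$. Note that $r_{\bar x}=l_x^{-1}$. A neighborhood of the arc and of $p$ is a pair of pants $P(x)$, whose left and right \emph{cuffs} are represented by $l_x$ and $r_x$. Let $\cP$ be the set of isotopy classes of these pairs of pants. Each comes from exactly two points of $\cA/\Z$.

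The points $l_x^n\infty$ decrease to a fixed point $x^-<x$ of $l_x$, and the points $r_x^n\infty$ increase to a fixed point $x^+>x$ of $r_x$. These fixed points are attracting, or parabolic if the cuff is peripheral. Put $\cS=\{x,x^-,x^+:x\in\cA\}$. We use the following facts from \cite{mcshane}; see also \cite[\S4]{mirzakhani}.
\begin{enumerate}
\item[(M1)] The intervals $(x^-,x^+)$ are pairwise disjoint and their union is dense.
\item[(M2)] A vertical geodesic with foot outside this union projects to a simple geodesic.
\item[(M3)] A simple geodesic from $p$ which ends in a cusp, or spirals onto a closed geodesic, has its feet in $\cS$.
\end{enumerate}
After straightening, (M3) applies to any essential embedded arc from $p$ to a puncture. It also applies to an embedded path from $p$ which, on first meeting a non-peripheral simple closed curve, winds around it forever.

An \emph{oriented half-pants} is a pair $(x,\pm)$ with $x\in\cA/\Z$. It is an oriented simple arc together with a choice of one of its two cuffs.

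\subsection{Lassos and shortest paths}

Let $\hat S$ be the metric completion of the universal cover of $S-C$. It is a simply connected complex of hyperbolic triangles whose vertex links are lines, so it is CAT($-1$) \cite[II.5]{bh}. Its vertices correspond to the parabolic points of $G$. The directions at the vertex $\infty$ form a line, on which $c$ acts by adding $\theta$. For another vertex $y$, let $\dir(y)$ be the initial direction of the geodesic from $\infty$ to $y$. Define
\[
\Gap(x,+)=\lim_{n\to\infty}\dir(r_x^n\infty)-\dir(x),\qquad
\Gap(x,-)=\dir(x)-\lim_{n\to\infty}\dir(l_x^n\infty).
\]
This is the angle at $p$ between the arc and the spiral around the cuff, after both have been pulled tight.

The ray in a generic direction $v$ crosses a sequence of edges, and does not end by circling a single vertex. The corresponding ideal edges in $\Hy$ shrink to a non-parabolic point $\xi(v)\in\R$. The map $\xi$ is continuous on generic directions, and it is injective by the proof of Theorem~\ref{sparse}. The ray separates the vertices to the left of $\xi(v)$ from those to the right, and a geodesic leaving $\infty$ in another direction cannot meet it again. Thus, for every vertex $y\neq\infty$,
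\begin{equation}\label{mono}
\xi(v)<y\ \Rightarrow\ v\leq\dir(y),\qquad \xi(v)>y\ \Rightarrow\ v\geq\dir(y).
\end{equation}
In particular $\dir$ is non-decreasing, and the limits above exist.

\begin{lem}\label{halfgap}
Let $w=\lim\dir(r_x^n\infty)$. A generic $v\neq w$ satisfies $x<\xi(v)<x^+$ if and only if $\dir(x)<v<w$. Moreover $\Gap(x,+)\leq\pi$, and the ray in direction $w$ either meets a vertex or develops towards the attracting fixed point of the holonomy of $r_x$. The same holds on the left.
\end{lem}

\begin{proof}
The first claim follows from \eqref{mono}, because $r_x^n\infty$ increases to $x^+$.

Let $d_n$ be the distance in $\hat S$ from $\infty$ to $r_x^n\infty$. If $\Gap(x,+)>\pi$, then for all large $n$ the geodesic from $r_x\infty$ to $r_x^n\infty$ passes through $\infty$. This gives $d_{n-1}=d_1+d_n$, which is impossible for all large $n$.

If $w$ is generic, then \eqref{mono} and continuity give $\xi(w)=x^+$. The ray then crosses the edges $r_x^nE$, $n\geq0$, for some edge $E$, at distances growing linearly in $n$. So the holonomy of $r_x$ is hyperbolic, and the developed ray ends at its attracting fixed point.
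\end{proof}

Consequently one formula gives every summand. If the two bounding directions reach cone points at distances $a$ and $b$, and these develop to points at distance $d$ from each other, then
\[
\Gap=\arccos\frac{\cosh a\cosh b-\cosh d}{\sinh a\sinh b}.
\]
If the second direction is generic, let the second point tend to the attracting fixed point.

\begin{thm}\label{allangles}
For any number of cone points and any cone-angles,
\[
\sum_H\Gap(H)=\theta,
\]
where $H$ runs over all oriented half-pants.
\end{thm}

\begin{proof}
By (M1) and Lemma~\ref{halfgap}, the summands measure intervals of directions with disjoint interiors. We show that almost every $v$ lies in one of them. We may assume that $v$ is generic, that $\xi(v)$ has trivial stabilizer and, by Theorem~\ref{sparse}, that the ray is not simple.

Up to its first self-intersection the ray is a \emph{lasso}: an embedded path followed by a simple loop. Let $g\in G$ be the class of this loop, so that the lifted ray crosses its $g$-translate. Uniqueness of geodesics in $\hat S$ shows that $g\notin\langle c\rangle$. A neighborhood of the lasso and of $p$ is therefore a pair of pants with the loop as a cuff, and $g$ is $l_x$ or $r_x$ for $x=g\infty\in\cA$. Say $g=r_x$. The two rays cross exactly once, so $\{\infty,\xi(v)\}$ and $\{x,g\xi(v)\}$ are linked. Hence $\xi(v)$ lies in $(x,x^+)$ or in $((\bar x+1)^-,\bar x+1)$. These intervals belong to the two orientations of one half-pants, and Lemma~\ref{halfgap} finishes the proof.
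\end{proof}

The proof sorts directions by the isotopy class of their lasso. When $C=\{p\}$ and $\theta=2\pi$, grouping the terms by the class of the lasso in $\pi_1(S,p)$, up to inversion, gives the main identity of \cite{huang}.

\section{Length Identity}\label{lengthsec}

From now on $\ell\gamma$ is the translation length of the holonomy of $\gamma$. It equals the length of the smooth closed geodesic in the class of $\gamma$ whenever there is one. Put
\[
f(L,\omega)=\arctan\left(\frac{\sin\frac\omega2}{\cos\frac\omega2+\exp\frac L2}\right)=\arg\bigl(e^{L/2}+e^{i\omega/2}\bigr).
\]
For $P\in\cP$ with cuffs $\alpha,\beta$, define
\[
D(P)=\begin{cases}
2f(\ell\alpha+\ell\beta,\theta)&\text{if neither cuff is peripheral,}\\
f(\ell\beta,\theta+\varphi)+f(\ell\beta,\theta-\varphi)&\text{if $\alpha$ encircles a point of angle $\varphi$.}
\end{cases}
\]
We exclude the sphere with three cone points, so at most one cuff is peripheral.

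\begin{thm}\label{main}
Suppose that $\theta<2\pi$, and that every other cone-angle $\varphi$ satisfies $\varphi\leq\theta$ and $\theta+\varphi\leq2\pi$. Then every non-peripheral simple closed curve has hyperbolic holonomy, and
\[
\sum_{P\in\cP}D(P)=\frac\theta2.
\]
\end{thm}

For $\theta\leq\pi$ this is \cite[Theorem 1.8]{twz}. So we assume that $\theta>\pi$, and then all other angles are less than $\pi$. The intervals we use are no longer those of Theorem~\ref{allangles}: they are bounded by directions of fixed points, even when no geodesic on $S$ leads there. The proof has three stages.
\begin{enumerate}
\item Deform $S$ to a cusped surface, and show that simple curves stay hyperbolic.
\item Show that the intervals have lengths $D(P)$ and do not overlap.
\item Show that almost every direction lies in one of them.
\end{enumerate}

\subsection{Deforming cone points to cusps}

\begin{lem}\label{path}
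For a suitable choice of $Y$ there is a continuous path of representations $\rho_t:G\to\mathrm{PSL}_2\R$, $0\leq t\leq1$, from the inclusion $\rho_0$ to the holonomy $\rho_1$ of $S$, with the following property. For $0<t<1$, $\rho_t$ is the holonomy of a cone metric whose angle $\theta_t$ at $p$ and whose other angles $\varphi_t$ satisfy $\theta_t<2\pi$, $\varphi_t<\pi$ and $\theta_t+\varphi_t<2\pi$. All angles tend to $0$ with $t$.
\end{lem}

\begin{proof}
In a triangle, let $s_1,s_2,s_3$ be the distances from the vertices to the adjacent contact points of the incircle. The angle $A_1$ at the first vertex satisfies
\[
\tan^2\frac{A_1}{2}=\frac{\sinh s_2\sinh s_3}{\sinh s_1\sinh(s_1+s_2+s_3)}\leq\frac1{\sinh^2s_1}.
\]
First multiply all edge lengths by a factor increasing from $1$. Every angle strictly decreases, as one sees from the logarithmic derivative, since $s\coth s$ is convex and increasing. Stop once the displayed bound forces all cone-angles below $\pi$.

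Next add a common constant to all edge lengths, and let it tend to infinity. The cone-angles stay below $\pi$ and tend to $0$. Seen from their incenters, the triangles converge to ideal triangles. On each edge the offset between the two contact points is constant, and these offsets sum to zero around each vertex. So the holonomy converges to that of the complete cusped surface with these offsets as shear coordinates.
\end{proof}

The group $G$ is free, so the path lifts to $\mathrm{SL}_2\R$. Write $[g]$ for $\pm\tr\rho_t(g)$, with the sign which makes it positive at $t=0$. A curve around a point of angle $\varphi_t$ has $[g]=2\cos\frac{\varphi_t}2$. We use two standard sign rules for Fuchsian groups \cite{goldman}. If $g,h,gh$ represent the boundary of a pair of pants, then $\tr g\,\tr h\,\tr gh<0$. If $g,h$ generate the group of a one-holed torus, then their commutator has negative trace.

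\begin{lem}\label{hyp}
Let $\gamma$ be a non-peripheral simple closed curve. Then $[\gamma]>2$ for $t<1$. The same holds at $t=1$, unless possibly $\gamma$ cuts off $p$ and one point of angle $2\pi-\theta$.
\end{lem}

\begin{proof}
Extend $\gamma$ to a pants decomposition. Let $t_0$ be the first time at which one of its curves has $[\,\cdot\,]=2$, and let $\gamma$ now denote any such curve. Put $X=[\gamma]$.

Suppose that the same pair of pants lies on both sides of $\gamma$, forming a one-holed torus with boundary $\delta$. The commutator identity reads $X^2+X_1^2+X_2^2-XX_1X_2-2=-[\delta]$, with $X_1,X_2$ real. At $t_0$ this gives $[\delta]\leq-2$, which is false.

So $\gamma$ borders two different pairs of pants. Choose matrices $M,\gamma M$ for the other boundaries of the first, and $N,\gamma N$ for those of the second. By the sign rule, their traces may be taken to be $w_1,-w_2,w_3,-w_4$, where the $w_i$ are the values of $[\,\cdot\,]$ on these boundaries. For $t<t_0$, conjugate $\gamma$ to $\mathrm{diag}(\mu,\mu^{-1})$ with $\mu>1$. Then
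\[
M_{11}=-\frac{w_2+w_1\mu^{-1}}{\mu-\mu^{-1}},\qquad
M_{22}=\frac{w_2+w_1\mu}{\mu-\mu^{-1}},\qquad
M_{12}M_{21}=-\frac{\Delta}{X^2-4},
\]
where
\[
\Delta=X^2+w_1^2+w_2^2+Xw_1w_2-4=\Bigl(w_2+\frac{Xw_1}2\Bigr)^2+(X^2-4)\Bigl(1-\frac{w_1^2}4\Bigr).
\]
Either $w_1,w_2\geq2$, or one of them lies in $(-2,2)$. In both cases $\Delta>0$. The same holds for $N$, so $M_{12}N_{21}$ and $M_{21}N_{12}$ are non-zero and have the same sign. Hence
\begin{align*}
Q&=(X^2-4)(M_{12}N_{21}+M_{21}N_{12})\\
&=(X^2-4)\tr MN-2w_2w_4-X(w_2w_3+w_1w_4)-(X^2-2)w_1w_3
\end{align*}
does not vanish for $t<t_0$.

At $t=0$, the fixed points of $M$ and those of $N$ lie on opposite sides of the axis of $\gamma$. Those of $M$ sum to $(M_{11}-M_{22})/M_{21}$, whose numerator is negative, and likewise for $N$. So $M_{21}N_{21}<0$, and $Q>0$. By continuity $Q\geq0$ at $t_0$. But there $X=2$, and
\[
Q=-2(w_1+w_2)(w_3+w_4).
\]
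Each of these two sums is positive, unless it comes from two cone points whose angles add up to $2\pi$. That forces $t_0=1$ and is the stated exception.
\end{proof}

\subsection{Gap-angle calculations}

Let $0<t<1$. For a parabolic point $s$ of $G$, let $o_t(s)\in\Hy$ be the center of the rotation which $\rho_t$ assigns to a generator of its stabilizer. If $s$ is the attracting fixed point of an element $g$ representing a non-peripheral simple curve, let $o_t(s)\in\partial\Hy$ be the attracting fixed point of $\rho_t(g)$. Then $o_t(gs)=\rho_t(g)o_t(s)$ for all $g\in G$. Write $o_t=o_t(\infty)$.

For $s=x^\pm$, let $\Phi_t(s)$ be the direction from $o_t$ to $o_t(s)$. The next proof shows that these two points are distinct. As $t\to0$ we have $o_t\to\infty$ and $o_t(s)\to s$. For small $t$, measure $\Phi_t(s)$ in $(-\pi,\pi)$ from the downward vertical, and then continue it as a real-valued function of $t$. With this convention $\Phi_t(s+1)=\Phi_t(s)+\theta_t$. Also, if $s<s'$, then $\Phi_t(s')-\Phi_t(s)$ is positive for small $t$ and tends to $0$ with $t$.

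Write $D_t(x)$ for $D(P(x))$ computed at time $t$, and $\ell_t(x)$ for the greatest length of a non-peripheral cuff of $P(x)$.

\begin{lem}\label{size}
For $x\in\cA$ we have $\Phi_t(x^+)-\Phi_t(x^-)=D_t(x)$ and $\Phi_t(\bar x^+)\leq\Phi_t(x^-)$.
\end{lem}

\begin{proof}
Put $\tau=\theta_t/2$, $[l_x]=2A=2\cosh\frac a2$ and $[r_x]=2B=2\cosh\frac b2$, where $a$ or $b$ is $i\varphi_t$ for a peripheral cuff. In the disk model centered at $o_t$,
\[
\rho_t(c)=\begin{pmatrix}e^{i\tau}&0\\0&e^{-i\tau}\end{pmatrix},\qquad
\rho_t(l_x)=\begin{pmatrix}U&V\\ \bar V&\bar U\end{pmatrix}.
\]
Here $\operatorname{Re}U=A$, and $\operatorname{Re}(Ue^{-i\tau})=-B$ by the sign rule. One cuff is hyperbolic, so $V\neq0$. With $\lambda=-i/(\bar V\sin\tau)$, the fixed points of $\rho_t(l_x)$ and of $\rho_t(r_x)$ are respectively
\[
\lambda\Bigl(B+\cosh\frac{a\pm i\theta_t}2\Bigr)\qquad\text{and}\qquad
\lambda e^{i\tau}\Bigl(A+\cosh\frac{b\mp i\theta_t}2\Bigr).
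\]
For a hyperbolic cuff the upper sign gives the attracting point. For a peripheral cuff both brackets are positive real numbers, because the other cuff is hyperbolic.

Let $\Pi_a,\Pi_b\in[0,\pi)$ be the arguments of $B+\cosh\frac{a+i\theta_t}2$ and $A+\cosh\frac{b+i\theta_t}2$. Modulo $2\pi$ we have
\[
\Phi_t(x^-)-\Phi_t(\bar x^+)=2\Pi_a,\qquad \Phi_t(x^+)-\Phi_t(x^-)=\tau-\Pi_a-\Pi_b.
\]
The last expression equals $D_t(x)$. This follows from $\arg\cosh\frac{L+i\omega}4=\frac\omega4-f(L,\omega)$ and the factorization
\[
A+\cosh\frac{b+i\theta_t}2=2\cosh\frac{b+a+i\theta_t}4\,\cosh\frac{b-a+i\theta_t}4,
\]
together with its counterpart with $a,b$ exchanged. When $a,b$ are both real, the two second factors are conjugate. Finally, all these quantities are continuous and tend to $0$ with $t$, so the equalities hold in $\R$.
\end{proof}

For $0\leq\omega\leq2\pi$ we have $f(L,\omega)\geq\frac12e^{-L/2}\sin\frac\omega2$. Hence there is $\kappa>0$ such that, for all $x$ and all $t$ near $1$,
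\begin{equation}\label{lower}
D_t(x)\geq\kappa e^{-\ell_t(x)}.
\end{equation}

\subsection{The order of the gaps}

\begin{lem}\label{order}
For all $t<1$ near $1$, and all $x<y$ in $\cA$, we have $\Phi_t(x^+)\leq\Phi_t(y^-)$.
\end{lem}

\begin{proof}
\emph{Step 1: neighboring feet.} Suppose that the arcs of $x$ and $y$ are disjoint or equal, and that neither has a foot strictly between $x$ and $y$. If they are equal, then $x=\bar y$ and Lemma~\ref{size} applies. Otherwise put $g=r_x$ and $h=l_y$. By (M1), neither is peripheral and $x^+\leq y^-$. It suffices to show that $\rho_t(g)$ and $\rho_t(h)$ have distinct attracting fixed points for every $t\in[0,1)$. Indeed, $\Phi_t(y^-)-\Phi_t(x^+)$ is then positive for small $t$ and never vanishes.

Take a base point on a short horocycle, between $x$ and $y$. The loop $g$ follows the arc of $x$, arrives at $\bar x+1$, and returns leftwards along the horocycle. The loop $h$ follows the arc of $y$, arrives at $\bar y$, and returns rightwards.

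If $\bar x<\bar y$, these loops cross exactly once. They generate the group of a one-holed torus with some boundary $\delta$, and their commutator has trace $-[\delta]<2$. So they have no common fixed point.

If $\bar y<\bar x$, the two arcs and the horocyclic segment from $\bar y$ to $y$ form a theta graph. Its neighborhood is a pair of pants with boundary elements $l_x=gc$, $h^{-1}$ and $z=gch^{-1}$. The curve $z$ is essential because the arcs are not isotopic, and it is not the peripheral curve around $p$. Choose lifts of $g,h,c$ with positive trace at $t=0$. The sign rule gives
\[
\tr gc=-[l_x],\qquad \tr hc^{-1}=-[r_y],\qquad \tr gch^{-1}=[z].
\]
Let $\mu,\nu>1$ be the leading eigenvalues of $g,h$ at time $t$. Expanding,
\[
\tr\bigl((g^{-1}-\mu^{-1})(h-\nu^{-1})c^{-1}\bigr)=[z]+\frac{[l_x]}\nu+\frac{[r_y]}\mu+\frac{[c]}{\mu\nu}.
\]
By Lemmas~\ref{path} and~\ref{hyp}, the numbers $[l_x]$, $[r_y]$, $[z]$ and $[z]+[c]$ are positive, so the right side is positive. But the image of $h-\nu^{-1}$ is the attracting eigenline of $h$, and the kernel of $g^{-1}-\mu^{-1}$ is that of $g$. If these lines agreed, the left side would vanish.

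Since $D_t>0$, the lemma follows whenever the two arcs are disjoint or equal.

\emph{Step 2: surgery.} In general, it suffices to join $x$ to $y$ by a non-decreasing chain in $\cA$ whose consecutive arcs are disjoint or equal. Let $E$ be a finite family of pairwise disjoint or equal arcs, initially just the arc of $x$. Let $m(E)$ be its largest foot less than $y$.

If $E$ crosses the arc of $y$, let $[u,v]$, with $u<y<v$, be the first lift from $E$ met on descending the vertical at $y$. Cut the corresponding arc at this crossing, and lead both pieces back to $p$ alongside the arc of $y$. This yields simple arcs with feet $u$ and $v$, which cross neither $E$ nor each other. Replace the old arc by these two, obtaining $E'$. The total intersection number with the arc of $y$ drops. No foot of $E$ lies in $(u,v)$, so $m(E)\leq u\leq m(E')$. After finitely many steps no crossings remain. The point $x$, the successive points $m(E)$, and $y$ form the required chain.
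\end{proof}

In particular $\sum_{x\in\cA/\Z}D_t(x)\leq\theta_t$. This rules out the exception in Lemma~\ref{hyp}. For such a curve $\gamma$, the element $\rho_1(\gamma)$ is a product of rotations through $\theta$ and $-\theta$. If their centers are at distance $d$, its trace is $\pm2(\cos^2\frac\theta2+\sin^2\frac\theta2\cosh d)$. So $[\gamma]=2$ would force $\rho_1(\gamma)=1$. Take an arc from $p$ to $p$ which crosses $\gamma$, and apply the powers of the Dehn twist about $\gamma$. We get infinitely many pairs of pants with the same cuff traces at $t=1$. By \eqref{lower}, they violate the bound on the sum as $t\to1$.

The first assertion of Theorem~\ref{main} is now proved, and Lemmas~\ref{size} and~\ref{order} extend to $t=1$ by continuity. We set $t=1$ and drop it from the notation. The intervals
\[
I(x)=[\Phi(x^-),\Phi(x^+)],\qquad x\in\cA,
\]
have lengths $D(x)$ and disjoint interiors. They are ordered like $\cA$, and $I(x+1)=I(x)+\theta$.

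\subsection{Closest returns}

The next lemma concerns only the cusped surface $Y$.

\begin{lem}\label{returns}
Suppose that $\xi\in\R$ lies in none of the intervals $[x^-,x^+]$. Then there are $j\in\cA$ and sequences $g_n\in G$, $y_n\in\cS$ with the following properties.
\begin{enumerate}
\item[(a)] The points $u_n=g_n^{-1}\infty$ are distinct elements of $\cA$. The point $j$ lies strictly between $u_n$ and $y_n$, and $|u_n-y_n|\leq1$. Each $y_n$ is $u_{n-1}$ or a hyperbolic fixed point.
\item[(b)] We have $g_n\infty\in\cA$ and $g_ny_n\in\cS$. These points lie on opposite sides of $\xi$ and converge to $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tilde\sigma$ be the vertical at $\xi$ and $\sigma$ its projection. By (M2) and (M3), $\sigma$ is simple and $\xi$ has trivial stabilizer. A simple geodesic which enters a small cusp neighborhood runs straight up the cusp. So $\sigma$ is an isolated leaf of its closure, which is a geodesic lamination. Complementary regions have finite area, and their non-compact sides end in spikes \cite[\S4]{ceg}. Hence the region to the right of $\tilde\sigma$ has a second side $[\xi,\xi']$, with $\xi<\xi'\leq\xi+1$. This side is not a lift of $\sigma$, because $\xi$ has trivial stabilizer. It is therefore a limit of such lifts.

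By (M1) we may choose $j\in\cA\cap(\xi,\xi')$. Let $\tilde J$ be the vertical at $j$ and $J$ its projection. Descending $\tilde J$, we meet no lift of $\sigma$ until we pass $[\xi,\xi']$, and we meet lifts arbitrarily soon afterwards. So there are infinitely many times at which $\sigma$ crosses $J$ nearer to the start of $J$ than ever before. List them all as $T_0<T_1<\cdots$, and put $q_n=\sigma(T_n)$.

Let $g_n\tilde J$ be the lift crossed by $\tilde\sigma$ at time $T_n$. Then $g_n^{-1}\tilde\sigma$ is a semicircle from $u_n$ to $v_n=g_n^{-1}\xi$ which crosses $\tilde J$. These semicircles are nested and increase to $[\xi,\xi']$. Following $\sigma$ to $q_n$ and then $J$ back to $p$ gives an embedded arc, so $g_n\infty$ and $u_n$ lie in $\cA$.

The $v_n$ are distinct, since $\xi$ has trivial stabilizer. If $u_m=u_n$, then $g_m\tilde J$ and $g_n\tilde J$ differ by an integer translation. Both cross $\tilde\sigma$ and neither crosses $\tilde J+\Z$, so $m=n$. There are now two cases for each $n\geq1$.

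\emph{The crossings at $q_{n-1}$ and $q_n$ have opposite directions.} Put $y_n=u_{n-1}$, which lies between $j$ and $v_n$. Follow $\sigma$ to $q_n$, then $J$ to $q_{n-1}$, and then run back to $p$ alongside $\sigma$. This path is embedded, and its lift ends at $g_ny_n$. So $g_ny_n\in\cA$.

\emph{The two crossings have the same direction.} The element $h=g_{n-1}^{-1}g_n$ maps the half-disk under $g_n^{-1}\tilde\sigma$ onto the strictly smaller one under $g_{n-1}^{-1}\tilde\sigma$. So $h$ is hyperbolic. It also maps the side of $\tilde J$ containing $v_n$ into itself. Its attracting fixed point $y_n$ therefore lies between $j$ and $v_n$. Now $h$ represents the simple closed curve formed by $\sigma[T_{n-1},T_n]$ and the segment of $J$ from $q_n$ to $q_{n-1}$. The arc $J$ first meets this curve at $q_n$, and $\sigma$ first meets it at $q_{n-1}$. By (M3), both $y_n$ and $g_{n-1}y_n=g_ny_n$ lie in $\cS$.

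In both cases $u_n,j,y_n,v_n$ lie in $[\xi,\xi']$, in this order or its reverse. This gives (a), and shows that $\xi=g_nv_n$ separates $g_n\infty$ from $g_ny_n$. Let $k_n$ be the lower left entry of $g_n$. The $u_n$ are distinct and bounded, so $|k_n|\to\infty$ by discreteness. The points $y_n$ and $v_n$ stay a definite distance from $u_n$, and $|g_nz-g_n\infty|=k_n^{-2}|z-u_n|^{-1}$. This proves (b).
\end{proof}

\subsection{Proof of the main theorem}

We first extend $\Phi$ to $\cA$. The point $o(x)$ is the image of $o$ under both $\rho(l_x)$ and $\rho(r_x)$. Using the longer hyperbolic cuff, we see that $o(x)$ lies on a horocycle at distance $\ell(x)$ from $o$, centered at $o(x^-)$ or $o(x^+)$. Seen from $o$, this horocycle has angular radius $\arcsin e^{-\ell(x)}$. By \eqref{lower}, the direction of $o(x)$ has a lift $\Phi(x)\in\R$ with
\begin{equation}\label{near}
\operatorname{dist}(\Phi(x),I(x))\leq KD(x),\qquad\text{and also}\qquad e^{-d(o,o(x))}\leq KD(x).
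\end{equation}
For each $s\in\cS$ choose $x$ with $s\in\{x,x^\pm\}$, and put $I(s)=I(x)$, $D(s)=D(x)$. The sum of $D$ over a bounded subset of $\cS$ is finite. So $D(s_n)\to0$ along any bounded sequence which takes each value finitely often.

It remains to show that the intervals $I(x)$ cover almost all of $\R$. Let $\eta$ lie in none of them, and put $\xi=\sup\{x^+:I(x)<\eta\}$. Then $[x^-,x^+]$ lies in $(-\infty,\xi]$ if $I(x)<\eta$, and in $[\xi,\infty)$ if $I(x)>\eta$.

\emph{The point $\xi$ is not of the form $x^\pm$.} Suppose that $\xi=x^+$, the other case being symmetric. Then $\Phi(\xi)<\eta$. If $r_x$ is peripheral, then $\eta$ lies between $I(x)$ and $I(\bar x+1)$, which share an endpoint. So $r_x$ represents a non-peripheral curve $\beta$.

Choose an embedded path from $p$ which runs to $\beta$ inside $P(x)$ and crosses it just once. If $\beta$ is non-separating, let the path return to $p$. Otherwise let it end at a puncture, or spiral onto a curve in a handle, beyond $\beta$. Its foot $s_0$ lies in $\cS$. Twisting about $\beta$ shows that $s_n=r_x^ns_0\in\cS$, and these points decrease to $\xi$. Hence every limit point of $\Phi(s_n)$ lies in $[\eta,\Phi(\xi)+\theta]$.

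The point $o(s_0)$ is not fixed by $\rho(r_x)$. This is clear if it lies in $\Hy$. If it lies in $\partial\Hy$, then $0<\Phi(s_0)-\Phi(s_1)\leq\theta$, since there are gaps between $s_1$ and $s_0$. Therefore $o(s_n)=\rho(r_x)^no(s_0)$ tends to $o(\xi)$, and $\Phi(s_n)\to\Phi(\xi)$ modulo $2\pi$. This contradicts $\theta<2\pi$.

\emph{The point $\eta$ is close to infinitely many gaps.} We may now apply Lemma~\ref{returns} to $\xi$. Put $a_n=g_n\infty$ and $b_n=g_ny_n$. Consider the triangle with vertices $o$, $o(a_n)$ and $o(b_n)$, of which the last may be ideal. The isometry $\rho(g_n)^{-1}$ takes these to $o(u_n)$, $o$ and $o(y_n)$. By (a), \eqref{near} and the order of the intervals,
\[
D(j)-\varepsilon_n\leq|\Phi(y_n)-\Phi(u_n)|\leq\theta+\varepsilon_n,\qquad\varepsilon_n\to0.
\]
For large $n$, the angle of the triangle at $o(a_n)$ is therefore at least $\frac12\min\{D(j),2\pi-\theta\}$.

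The angles $A,B$ at the ends of a side of length $d$ in a hyperbolic triangle satisfy $\tan\frac A2\tan\frac B2\leq e^{-d}$. By \eqref{near}, the angle at $o$ is thus at most $KD(a_n)$, with $K$ independent of $n$. So $\Phi(a_n)-\Phi(b_n)$ is within $KD(a_n)$ of a multiple of $2\pi$. By (b) we have $\limsup|\Phi(a_n)-\Phi(b_n)|\leq\theta<2\pi$, so this multiple is eventually $0$.

The point $\eta$ lies between $I(a_n)$ and $I(b_n)$. By \eqref{near}, its distance from each is at most $K\max\{D(a_n),D(b_n)\}$. Thus there is an integer $m$ such that
\[
\operatorname{dist}(\eta,I(x))\leq mD(x)\quad\text{for infinitely many }x\in\cA\cap[-m,m].
\]
For each $m$, the set of such $\eta$ has measure zero by the Borel--Cantelli lemma, because $\sum D(x)$ converges on $\cA\cap[-m,m]$. Hence $\sum_{x\in\cA/\Z}D(x)=\theta$. Each pair of pants is counted twice, and Theorem~\ref{main} follows.\qed

\section{Discussion}

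Both bounds of $2\pi$ in Theorem~\ref{main} are sharp. First suppose that two cone points with $\theta,\varphi<2\pi$ and $\theta+\varphi>2\pi$ are joined by a geodesic of small length $d$. This happens, for example, on the double of a convex polygon with a small corner cut off. Up to sign, the curve around them has half-trace
\[
-\cos\tfrac\theta2\cos\tfrac\varphi2+\sin\tfrac\theta2\sin\tfrac\varphi2\cosh d\in(-1,1).
\]
Its holonomy is elliptic, so it has no length to put in the series.

Next let $C=\{p\}$ and $\theta=2\pi$, as in \cite{huang}. Every term of \eqref{twz} is then zero. In fact no function of $\ell\alpha$ and $\ell\beta$ has a finite non-zero sum over $\cP$. Pushing $p$ around loops in $S$ preserves both lengths, while it moves the image of $r_x$ in $\pi_1(S,p)$ through its whole conjugacy class. Each pair of lengths therefore occurs infinitely often. So an identity over $\cP$ at angle $2\pi$ needs further data, as in Theorem~\ref{allangles}. The length identity survives as a limit.

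\begin{cor}\label{limit}
Let $S$ be a closed hyperbolic surface with a marked point. Let $S_\theta$ be surfaces with one cone point of angle $\theta<2\pi$, triangulated like $S$, whose edge lengths converge to those of $S$ as $\theta\to2\pi$. With lengths taken on $S_\theta$,
\[
\lim_{\theta\to2\pi}\,(2\pi-\theta)\sum_{P\in\cP}\frac1{\exp\frac{\ell\alpha+\ell\beta}2-1}=\pi.
\]
\end{cor}

\begin{proof}
Modulo $2\pi$, each $\Phi(x^+)$ converges to the direction of the attracting fixed point of the image of $r_x$ in $\pi_1(S,p)$. These images include a whole conjugacy class, so the limiting directions are dense. No $\Phi(x^+)$ is interior to an interval $I(y)$, and the intervals repeat with period $\theta\to2\pi$. Hence $\max_PD(P)\to0$. With $\varepsilon=2\pi-\theta$ we have
\[
\cot\frac{D(P)}2=\frac{\exp\frac{\ell\alpha+\ell\beta}2-1}{\sin\frac\varepsilon2}+\tan\frac\varepsilon4.
\]
So the ratio of $D(P)$ to $\varepsilon/(\exp\frac{\ell\alpha+\ell\beta}2-1)$ tends to $1$, uniformly in $P$. Now apply Theorem~\ref{main}.
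\end{proof}

When one angle exceeds $\pi$, we have proved the length identity only at that cone point. At the smaller cone points some summands can be negative, and our argument does not apply. Theorem~\ref{allangles} holds at all of them.

\begin{thebibliography}{99}
\bibitem{an} L. Anagnostou and P. Norbury. Volumes of moduli spaces of hyperbolic surfaces with cone points. arXiv:2212.13701.
\bibitem{bs} J. S. Birman and C. Series. Geodesics with bounded intersection number on surfaces are sparsely distributed. \emph{Topology} 24 (1985), 217--225.
\bibitem{bowditch} B. H. Bowditch. A proof of McShane's identity via Markoff triples. \emph{Bull. London Math. Soc.} 28 (1996), 73--78.
\bibitem{bh} M. R. Bridson and A. Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.
\bibitem{ceg} R. D. Canary, D. B. A. Epstein and P. Green. Notes on notes of Thurston. In \emph{Analytical and Geometric Aspects of Hyperbolic Space}, Cambridge University Press, 1987.
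\bibitem{goldman} W. M. Goldman. Trace coordinates on Fricke spaces of some simple hyperbolic surfaces. In \emph{Handbook of Teichm\"uller Theory II}, EMS, 2009.
\bibitem{hatcher} A. Hatcher. On triangulations of surfaces. \emph{Topology Appl.} 40 (1991), 189--194.
\bibitem{huang} Y. Huang. A McShane-type identity for closed surfaces. \emph{Nagoya Math. J.} 219 (2015), 65--86.
\bibitem{jiangliu} H. Jiang and L. Liu. Recursion formula for the volumes of moduli spaces of compact hyperbolic surfaces with cone points. arXiv:2603.11785.
\bibitem{mcshane} G. McShane. Simple geodesics and a series constant over Teichm\"uller space. \emph{Invent. Math.} 132 (1998), 607--632.
\bibitem{mirzakhani} M. Mirzakhani. Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces. \emph{Invent. Math.} 167 (2007), 179--222.
\bibitem{nair} A. K. Nair. On dynamics of the mapping class group action on relative $\mathrm{PSL}(2,\R)$-character varieties. arXiv:2502.09513.
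\bibitem{twz} S. P. Tan, Y. L. Wong and Y. Zhang. Generalizations of McShane's identity to hyperbolic cone-surfaces. \emph{J. Differential Geom.} 72 (2006), 73--112.
\end{thebibliography}

\end{document}
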